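\documentclass[twoside,letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{remark}[teo]{Remark}

\newcommand{\p}{\noindent{\bf Proof. }}
\newcommand{\cua}{\hfill${\blacksquare}$\medskip}
\newcommand{\U}{{\mathcal U}}
\newcommand{\Pic}{\mathbf{Pic}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\ot}{\otimes}
\newcommand{\f}{\varphi}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\T}{\langle T\rangle}

\title[Abelian crossed products]{Abelian crossed products over $p$-adic Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\bf Mathematics Subject Classification}: Primary 16K50; Secondary 13B05; 16H05; 16S35; 14G22; 14G45.\\
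{\bf Key words and phrases:} Galois extension, crossed product, Azumaya algebra, Brauer group, Picard group, affinoid algebra, perfectoid field.}

\begin{document}

\begin{abstract}
We determine the complete $p$-adic fields $k$ for which every $p$-primary Azumaya algebra over every commutative Banach $k$-algebra is equivalent to an abelian crossed product. Perfectoid fields have this property and finite extensions of $\Q_p$ do not. A metabelian $p$-group always suffices.
\end{abstract}
\maketitle

\section{Introduction}

The starting point of this article is the paper \cite{DPPR}, where M. Dokuchaev, A. Paques, H. Pinedo and I. Rocha extend the seven-term exact sequence of S.U. Chase, D.K. Harrison and A. Rosenberg \cite{CHR} to partial Galois extensions (see \cite{DPR}, \cite{AG} for later versions). For a Galois extension $R\supseteq A$ of commutative rings with group $G,$ the sequence contains the segment
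\begin{equation}\label{chr}
H^2(G,\U(R))\stackrel{\f_4}{\to} B(R/A)\stackrel{\f_5}{\to} H^1(G,\Pic(R)),
\end{equation}
in which $\f_4$ sends the class of a cocycle $\omega$ to that of the crossed product $R\star_\omega G.$ Sequences of this kind describe the algebras split by a given extension. To reach the whole Brauer group $B(A)$ one also has to know which Galois extensions are needed, and whether $\f_5$ can be made to vanish.

For fields the first problem is classical. S.A. Amitsur asked whether every central simple algebra has an {\it abelian} splitting field (\cite[Question 1]{Am}; see also \cite[\S2]{ABGV}). The answer is yes for $p$-algebras in characteristic $p,$ by a theorem of A.A. Albert \cite[Chapter VII]{Al}. It is also yes for algebras of exponent $n$ over a field with a primitive $n$-th root of unity, by the Merkurjev-Suslin theorem \cite{MS}, and in some small degrees, degree $5$ algebras having recently been proved cyclic \cite{BV}. In general the question is open.

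We answer the corresponding question for $p$-adic Banach algebras and classes of $p$-power order, which is the mixed characteristic counterpart of Albert's setting. Let $k$ be a complete non-archimedean extension of $\Q_p.$ Let $C$ be the completion of an algebraic closure of $k,$ let $G_k$ be the absolute Galois group, and let $\chi\colon G_k\to\Z_p^\times$ be the cyclotomic character. The main result is the following.

\begin{teo}\label{main}
Every Azumaya algebra of $p$-power exponent over a commutative Banach $k$-algebra $A$ is Brauer equivalent to a crossed product $R\star_\omega G,$ where $R\supseteq A$ is a Galois extension and $G$ is a metabelian $p$-group. Moreover, the following are equivalent.
\begin{itemize}
\item[(i)] There is $\tau\in C^\times$ such that $g(\tau)=\chi(g)\tau$ for all $g\in G_k.$
\item[(ii)] The group $G$ above can always be chosen to be an abelian $p$-group.
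\item[(iii)] For some $c\ge 1,$ every Azumaya algebra of degree $p$ over a smooth affinoid $k$-algebra is split by a partial Galois extension whose group is nilpotent of class at most $c.$
\end{itemize}
These conditions hold if $k$ contains a perfectoid field, and they fail if $k$ is a finite extension of $\Q_p.$
\end{teo}

Thus roots of unity do not play the part they have in the theory over fields. Over $\Q_p(\mu_{p^r}),$ however large $r$ is, there are affinoid algebras carrying Azumaya algebras of degree $p$ which no abelian extension splits. Over the completion of $\Q_p(p^{1/p^\infty}),$ which for odd $p$ contains no primitive $p$-th root of unity, every $p$-primary class is that of an abelian crossed product. As a consequence we obtain a positive answer to Amitsur's question for $p$-primary algebras over a class of henselian fields (Corollary~\ref{fields}). We do not settle his question for arbitrary fields, and our negative examples are rings of positive dimension.

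The closest earlier results are those of P. Scholze, who showed with perfectoid covers that finite \'etale covers of an affinoid kill its higher $p$-torsion cohomology \cite[Theorem 4.9]{S2}, and of K. \v{C}esnavi\v{c}ius on Brauer groups of perfectoid rings \cite{C}. What we add is control of the Galois group, together with the converse. Our covers come from the exponential, a device also used by B. Heuer \cite{H}, twisted here by the element $\tau.$ The converse rests on J. Tate's theorem \cite{T} and on a radius estimate in the spirit of B. Dwork and P. Robba \cite{DR}. That a small field of constants restricts $p$-covers was observed, in other forms, by M. Kurihara \cite{Ku} and D. Litt \cite{L}.

All rings have an identity element, and $\U(R)$ is the group of units of $R.$ Galois extensions are taken in the sense of \cite{CHR}. Banach algebras are commutative, with an ultrametric submultiplicative norm such that $\|1\|\le1.$ We put $k_m=k(\mu_{p^m})$ and $k_\infty=\bigcup_m k_m,$ and we let $K$ be the closure of $k_\infty$ in $C.$ Finally, $\Gamma=\Gal(k_\infty/k)$ and $\Gamma_m=\Gal(k_\infty/k_m).$

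\section{Some preliminaries}

We collect here the known results on which the proofs depend. The first two concern the passage to a completion.

\begin{lema}\label{ax} {\rm \cite{Ax}}
If $z\in C$ and $|g(z)-z|\le\varepsilon$ for all $g\in G_k,$ then $|z-\lambda|\le|p|^{-2}\varepsilon$ for some $\lambda\in k.$ For every algebraic extension $k'$ of $k,$ the fixed field of $G_{k'}$ in $C$ is the closure of $k'.$
\end{lema}

\begin{lema}\label{elkik} {\rm \cite[Theorem 5.8.14]{GR}}
Let $S$ be a $p$-torsion free ring which is henselian along $pS,$ and let $\widehat S$ be its $p$-adic completion. For $H=\GL_n$ and $H=\PGL_n,$ the map $H^1(S[1/p],H)\to H^1(\widehat S[1/p],H)$ is bijective. In particular, $\Pic(S[1/p])\cong\Pic(\widehat S[1/p]),$ and $B(S[1/p])\to B(\widehat S[1/p])$ is injective.
\end{lema}

Let $K_0$ be the completion of $\Q_p(\mu_{p^\infty}),$ which is a perfectoid field. A Banach $K_0$-algebra $E$ is {\it uniform} if its subring $E^\circ$ of power-bounded elements is bounded. We then use the spectral norm $\|b\|=\max_x|b|_x,$ where $x$ runs over the bounded multiplicative seminorms of $E.$ A uniform $E$ is {\it perfectoid} if the Frobenius map of $E^\circ/\varpi$ is onto for some, equivalently any, $\varpi\in K_0$ with $|p|\le|\varpi|<1.$

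\begin{lema}\label{perf} Let $E$ be a perfectoid $K_0$-algebra.
\begin{itemize}
\item {\rm \cite[Corollary 6.7(i)]{S1}} Given $f\in E$ and $\varepsilon>0,$ there is $s\in E$ with a compatible system of $p$-power roots such that $|f-s|_x\le|p|^{1/2}\max(|f|_x,\varepsilon)$ for all $x.$
\item {\rm \cite[Theorem 4.10]{C}} The group $B(E)$ has no element of order $p.$
\item {\rm \cite[Corollary 9.7]{BS}} The group $\Pic(E)$ is uniquely $p$-divisible.
\end{itemize}
\end{lema}

We shall recognize perfectoid algebras by the next criterion, a variant of one given by K.S. Kedlaya and R. Liu \cite[\S3.6]{KL}.

\begin{lema}\label{crit}
Let $E$ be a uniform Banach $K_0$-algebra. Let $\Sigma\subseteq E$ be the set of elements having a compatible system of $p$-power roots, and let $E'$ be the closed $K_0$-subalgebra generated by $\Sigma.$
\begin{itemize}
\item[(a)] If $b\in E'$ is a unit of $E,$ then $b^{-1}\in E'.$
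\item[(b)] If $E'=E,$ then $E$ is perfectoid.
\end{itemize}
\end{lema}
\p Let $b\in E'$ and $\varepsilon>0.$ Choose a polynomial $b'$ over $K_0$ in elements $s_1,\dots,s_r\in\Sigma,$ with $\|b-b'\|\le|p|^{1/2}\varepsilon.$ Since $\Sigma\cap K_0$ has arbitrarily small non-zero elements, we may assume that all $s_i$ lie in $E^\circ.$ Then $b'$ is in the image of a bounded homomorphism to $E$ from the perfectoid algebra $K_0\langle X_1^{1/p^\infty},\dots,X_r^{1/p^\infty}\rangle.$ The first item of Lemma~\ref{perf} gives $s\in\Sigma$ with
\begin{equation}\label{approx}
|b-s|_x\le|p|^{1/2}\max(|b|_x,\varepsilon)\quad\text{for all }x.
\end{equation}

(a) Take $\varepsilon\le\min_x|b|_x.$ By \eqref{approx}, $s$ is a unit and $\|1-b/s\|<1.$ As $s^{-1}\in\Sigma,$ we get $b^{-1}=s^{-1}\sum_{j\ge0}(1-b/s)^j\in E'.$

(b) Take $b\in E^\circ,$ $\varepsilon=1,$ and $\varpi\in K_0$ with $|p|^{1/2}\le|\varpi|<1.$ By \eqref{approx}, $b\equiv s\pmod{\varpi E^\circ},$ and $s$ is a $p$-th power in $E^\circ.$\cua

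Finally, for splitting purposes partial Galois extensions can be replaced by global ones.

\begin{lema}\label{glob}
If an Azumaya $A$-algebra is split by a partial Galois extension $R\supseteq A$ with finite group $G,$ then it is split by a Galois extension of $A$ with group $G.$
\end{lema}
\p The unital partial action on $R$ has an enveloping action $\beta$ on a ring $R'=\sum_{g\in G}\beta_g(R)$ \cite{DE}, and $R'$ is a Galois extension of $R'^G\cong A$ \cite[Theorem 3.3]{DFP}. Being a finite sum of unital ideals, $R'$ is a finite product of direct factors of the $A$-algebras $\beta_g(R)\cong R.$ Each of these factors splits the given algebra.\cua

\section{Periods of the cyclotomic character}

\begin{defi}
A period of a continuous character $\eta\colon G_k\to\Z_p^\times$ is an element $\tau\in C^\times$ such that $g(\tau)=\eta(g)\tau$ for all $g\in G_k.$
\end{defi}

Condition (i) of Theorem~\ref{main} says that $\chi$ has a period. If it fails, then it fails by a definite amount.

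\begin{lema}\label{gap}
If $\chi$ has no period, then there is an integer $\delta\ge0$ such that
$$\sup_{g\in G_k}|g(x)-\chi(g)x|\ge|p|^\delta|x|\quad\text{for all }x\in C.$$
\end{lema}
\p Otherwise, for each $j\ge3$ there is $x_j\in C^\times$ with $|g(x_j)-\chi(g)x_j|\le|p|^j|x_j|$ for all $g.$ The quotient $z=x_{j+1}/x_j$ satisfies $|g(z)-z|\le|p|^j|z|.$ By Lemma~\ref{ax} there is $\lambda\in k$ with $|z-\lambda|\le|p|^{j-2}|z|,$ and then $|\lambda|=|z|.$ Replacing $x_{j+1}$ by $x_{j+1}/\lambda$ for $j=3,4,\dots$ in turn, we arrange that $|x_{j+1}/x_j-1|\le|p|^{j-2}.$ The sequence $(x_j)$ now converges to a non-zero element, which is a period of $\chi.$\cua

The following facts go back to Tate and Sen. We include the short argument for the first one.

\begin{prop}\label{examples}
The character $\chi$ has a period if $k$ contains a perfectoid field. It has none if $k$ is a finite extension of $\Q_p.$
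\end{prop}
\p The second assertion is \cite[\S3.3, Theorem 2]{T}. A period over a complete subfield of $k$ is also one over $k,$ so for the first assertion we may assume that $k$ is perfectoid. Then so is $k_2,$ and for $n\ge 2$ the trace of $k_n/k_2$ maps the maximal ideal of $k_n$ onto that of $k_2$ \cite[\S6.6]{GR}. Hence some $\theta\in k_n$ with $|\theta|\le|p|^{-1}$ has trace $1.$ Put
$$x=\sum_\gamma\chi(\gamma)^{-1}\gamma(\theta),$$
where $\gamma$ runs over representatives of $\Gamma_2/\Gamma_n.$ Since $\chi(\gamma)\equiv1\pmod{p^2},$ we have $|x-1|\le|p|,$ so that $|x|=1.$ Moreover, $|g(x)-\chi(g)x|\le|p|^{n-1}$ for $g\in G_{k_2}.$ As $n$ is arbitrary, Lemma~\ref{gap} shows that $\chi|_{G_{k_2}}$ has a period $\tau_0.$

The cocycle $g\mapsto g(\tau_0)/(\chi(g)\tau_0)$ of $G_k$ is trivial on $G_{k_2}.$ By Lemma~\ref{ax} it is therefore inflated from a cocycle of $\Gal(k_2/k)$ with values in $k_2^\times.$ By Hilbert's Theorem 90, some multiple of $\tau_0$ is a period of $\chi.$\cua

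\section{The Galois extensions $R_{n,m}$ and the ring $A_\infty$}\label{tower}

In this section and the next, $\eta$ is one of the following two characters of $\Gamma$:
\begin{itemize}
\item the Teichm\"uller lift of $\chi$ modulo $p$ (which is trivial for $p=2$);
\item $\chi$ itself, provided that it has a period.
\end{itemize}
The first has a period in $k_1,$ by Hilbert's Theorem 90. A period of the second lies in $K,$ by Lemma~\ref{ax}. In either case $\chi\eta^{-1}$ takes values in $1+p\Z_p,$ and we fix a period $\tau\in K$ of $\eta$ with $|\tau|\le|p|^2.$

The group $\Gamma$ acts on the coefficients of the Tate algebra $K\T$ in one variable. The unit $u=\exp(\tau T)$ satisfies $\gamma(u)=u^{\eta(\gamma)},$ where $u^b=\exp(b\tau T)$ for $b\in\Z_p.$ Set
$$S_n=K\T[y_n]/(y_n^{p^n}-u),$$
and embed $S_n$ into $S_{n+1}$ by $y_n=y_{n+1}^p.$ For $e=a+p^nb$ with $a\in\Z$ and $b\in\Z_p,$ the element $y_n^e=y_n^au^b$ depends only on $e\in\Z_p.$ The rule
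$$\gamma(y_n)=y_n^{\eta(\gamma)}$$
extends the action of $\Gamma$ to all the rings $S_n,$ compatibly with the embeddings.

Let $\zeta$ be a primitive $p^n$-th root of unity, and let $\sigma$ be the $K\T$-automorphism of $S_n$ with $\sigma(y_n)=\zeta y_n.$ We have $\gamma\sigma(y_n)=\zeta^{\chi(\gamma)}y_n^{\eta(\gamma)}$ and $\sigma^j\gamma(y_n)=\zeta^{j\eta(\gamma)}y_n^{\eta(\gamma)}.$ Hence
\begin{equation}\label{conj}
\gamma\sigma\gamma^{-1}=\sigma^{\chi(\gamma)/\eta(\gamma)}.
\end{equation}

\begin{lema}\label{rnm}
Given $n,$ for all sufficiently large $m$ the ring $R_{n,m}=S_n^{\Gamma_m}$ is a Galois extension of $k\T$ with group $\Z/p^n\rtimes\Gal(k_m/k),$ where the second factor acts on the first through $\chi\eta^{-1}.$ Moreover, $S_n=R_{n,m}\ot_{k_m\T}K\T.$
\end{lema}
\p Take $m\ge n$ so large that some $\tau'\in k_m$ satisfies $|\tau'-\tau|\le|p|^{n+2}.$ Put
$$y'=y_n\exp\big((\tau'-\tau)T/p^n\big).$$
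Then $y'^{p^n}=\exp(\tau'T)\in\U(k_m\T).$ If $\gamma\in\Gamma_m,$ then $\eta(\gamma)=1+p^nb$ with $b\in\Z_p,$ and
$$\gamma(y')=y_n\exp(b\tau T)\exp\big((\tau'-\tau-p^nb\tau)T/p^n\big)=y'.$$
So the $K\T$-basis $1,y',\dots,y'^{p^n-1}$ of $S_n$ is fixed by $\Gamma_m.$ By Lemma~\ref{ax} we have $K\T^{\Gamma_m}=k_m\T,$ and therefore
$$R_{n,m}=k_m\T[y']/\big(y'^{p^n}-\exp(\tau'T)\big).$$
This proves the last assertion, and it shows that $R_{n,m}$ is a Kummer extension of $k_m\T$ with group $\langle\sigma\rangle.$ The action of $\Gamma/\Gamma_m$ on $R_{n,m}$ extends the Galois action on $k_m\T\supseteq k\T,$ and the lemma follows from \eqref{conj}.\cua

Now let $A$ be a Banach $k$-algebra with closed unit ball $A_0.$ Each $a\in A_0$ defines a map $k\T\to A,$ $T\mapsto a,$ and we write $R_{n,m}(a)=R_{n,m}\ot_{k\T}A.$ For distinct $a_1,\dots,a_r\in A_0,$ the tensor product
\begin{equation}\label{R}
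R=R_{n,m}(a_1)\ot\dots\ot R_{n,m}(a_r),\quad\text{taken over }A\ot_kk_m,
\end{equation}
is a Galois extension of $A$ with group $G=(\Z/p^n)^r\rtimes\Gal(k_m/k).$ The character $\chi\eta^{-1}$ is trivial on the prime-to-$p$ part $\Delta$ of $\Gal(k_m/k).$ Consequently
\begin{equation}\label{G}
G=P\times\Delta,\quad\text{with $P$ a metabelian $p$-group, abelian if $\eta=\chi.$}
\end{equation}

The rings \eqref{R} form a directed system. Let $A_\infty$ be its limit, and let $G_\infty$ be the inverse limit of the groups $G.$ Let $A_\infty^+$ be the integral closure of $A_0$ in $A_\infty,$ so that $A_\infty=A_\infty^+[1/p].$ Let $E^+$ be the $p$-adic completion of $A_\infty^+,$ and put $E=E^+[1/p].$

\begin{prop}\label{isperf}
The ring $E$ is a perfectoid $K_0$-algebra.
\end{prop}
\p Since $A_\infty^+$ is integrally closed in $A_\infty,$ the open subring $E^+$ is integrally closed in $E.$ Hence it contains $pE^\circ,$ and $E$ is uniform. The valuation ring of $k_\infty$ maps to $A_\infty^+,$ so $E$ is a Banach $K$-algebra.

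Let $a\in A_0.$ By Lemma~\ref{rnm}, the maps $K\T\to E,$ $T\mapsto a,$ and $R_{n,m}\to R_{n,m}(a)\to E$ combine into compatible homomorphisms $S_n\to E.$ The images $y_n(a)$ of the $y_n$ form a compatible system of $p$-power roots of $\exp(\tau a).$

Let $E'$ be as in Lemma~\ref{crit}. It contains all the $y_n(a),$ and, being closed, it contains $\tau a=\log\exp(\tau a).$ Taking $a=1$ gives $\tau\in E',$ and so $\tau^{-1}\in E'$ by Lemma~\ref{crit}(a). Thus $E'$ contains the image of $A,$ and in particular that of $k.$ Since it also contains $\mu_{p^\infty},$ it contains $K,$ and hence the image of each map $S_n\to E.$ Therefore $E'$ contains the dense image of $A_\infty.$ So $E'=E,$ and Lemma~\ref{crit}(b) applies.\cua

\section{The homomorphism $\f_5$ and the existence of crossed products}

\begin{teo}\label{pos}
Let $A$ be a Banach $k$-algebra and let $\alpha\in B(A)$ have $p$-power order. Then $\alpha$ is the class of a crossed product associated with a Galois extension of $A$ whose group is a metabelian $p$-group. If $\chi$ has a period, the group may be chosen abelian.
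\end{teo}
\p We use the construction of Section~\ref{tower}, with $\eta=\chi$ if $\chi$ has a period. The ring $A_\infty^+$ is integral over the $p$-adically complete ring $A_0,$ so it is henselian along $p.$ Lemmas~\ref{elkik} and~\ref{perf} and Proposition~\ref{isperf} then show that $B(A_\infty)$ has no $p$-torsion and that $\Pic(A_\infty)$ is uniquely $p$-divisible.

It follows that $\alpha$ is split by $A_\infty,$ and hence by one of the rings $R$ in \eqref{R}. The element $\f_5(\alpha)\in H^1(G,\Pic(R))$ has $p$-power order. The maps in \eqref{chr} commute with inflation, and
$$\varinjlim H^1(G,\Pic(R))=H^1(G_\infty,\Pic(A_\infty))$$
is a $\Z[1/p]$-module. So $\f_5(\alpha)=0$ after enlarging $R.$ By the exactness of \eqref{chr}, $\alpha=\f_4(\xi)$ for some $\xi\in H^2(G,\U(R)),$ and we may replace $\xi$ by its $p$-primary component.

Write $G=P\times\Delta$ as in \eqref{G}. The groups $H^j(\Delta,\U(R)),$ $j>0,$ are killed by $|\Delta|,$ which is prime to $p.$ Hence $\xi$ is inflated from the class of a cocycle $\omega\in Z^2(P,\U(R^\Delta)).$ We conclude that $\alpha=[R^\Delta\star_\omega P].$\cua

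\section{Nilpotent Galois extensions of a polydisc}

{\it In this section $\chi$ has no period, $\delta$ is given by Lemma~\ref{gap}, and $T=(T_1,\dots,T_M)$ is any finite family of variables.} We write $\rho$ for the endomorphism $f(T)\mapsto f(p^{\delta+3}T)$ of $k\T$ or of $C\T,$ that is, for the restriction to a smaller polydisc. Recall from \cite[Chapter 5]{BGR} that $C\T$ is factorial and that its units are the elements $\lambda(1+f)$ with $\lambda\in C^\times$ and $\|f\|<1,$ where $\|\cdot\|$ is the Gauss norm.

The point of the next lemma is that $\rho$ does not depend on $q.$

\begin{lema}\label{root}
Let $q$ be a prime power and $u\in\U(C\T).$ If $q$ is a power of $p,$ assume that for each $g\in G_k$ one has $g(u)=u^aw^q,$ with an integer $a\equiv\chi(g)\pmod q$ and some $w\in\U(C\T).$ Then $\rho(u)$ is a $q$-th power in $C\T.$
\end{lema}
\p Since $C$ is algebraically closed, we may assume $u(0)=1,$ and then $\|u-1\|<1.$ If $p\nmid q,$ the binomial series gives a $q$-th root of $u.$

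Let $q$ be a power of $p.$ The logarithmic derivatives of a unit of $C\T$ have norm at most $1.$ So the hypothesis gives
$$\|g(\partial_iu/u)-\chi(g)\,\partial_iu/u\|\le|q|\quad\text{for all }g\in G_k,\ 1\le i\le M.$$
Applying Lemma~\ref{gap} to each coefficient, we obtain $\|\partial_iu/u\|\le|q||p|^{-\delta}.$

Write $\log u=\sum_{I\ne0}b_IT^I,$ and let $d(I)=I_1+\dots+I_M.$ Given $I,$ choose $i$ with $I_i\ne0.$ Then $|I_ib_I|\le|q||p|^{-\delta},$ while the $p$-adic absolute value of the integer $I_i$ is at least $|p|^{d(I)}.$ Hence
$$\big|b_I\,p^{(\delta+3)d(I)}/q\big|\le|p|^{(\delta+2)d(I)-\delta}\le|p|^{2d(I)}.$$
Thus $\rho(\log u)/q$ is an element of $C\T$ of norm at most $|p|^2.$ Its exponential converges and is a $q$-th root of $\rho(u).$\cua

\begin{prop}\label{rigid}
Let $R\supseteq k\T$ be a Galois extension whose group $G$ is nilpotent of class at most $c.$ Then the base change of $R$ along $\rho^c\colon k\T\to C\T$ is a product of copies of $C\T.$
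\end{prop}
\p Let $G=G_1\supseteq G_2\supseteq\cdots$ be the lower central series, and put $R_C=R\ot_{k\T}C\T.$ The group $G$ permutes the connected factors of $R_C$ transitively, so their stabilizers are conjugate. Suppose that these stabilizers lie in $G_j.$ We shall show that after base change along $\rho$ they lie in $G_{j+1}.$ Since $\rho$ is defined over $k,$ this step can be repeated, and the proposition follows from $G_{c+1}=1.$

Let $S$ be a connected factor of $R_C,$ with stabilizer $H\subseteq G_j.$ Then $S$ is a Galois extension of $C\T$ with group $H.$ Let $q$ be a prime power, let $\zeta\in C$ be a primitive $q$-th root of unity, and let $\psi\colon H\to\Z/q$ be a homomorphism which vanishes on $H\cap G_{j+1}.$ As $\Pic(C\T)$ is trivial, there is $z\in\U(S)$ with
$$h(z)=\zeta^{\psi(h)}z\quad\text{for all }h\in H.$$
Put $u=z^q\in\U(C\T).$

The group $G_k$ acts on $R_C$ through the second factor, and this action commutes with that of $G.$ Given $g\in G_k,$ choose $r\in G$ such that $g'=rg$ preserves $S,$ and write $g(\zeta)=\zeta^a.$ For $h\in H,$ the element $g'^{-1}hg'=r^{-1}hr$ belongs to $H$ and is congruent to $h$ modulo $G_{j+1}.$ Therefore
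$$h(g'z)=g'\big(\zeta^{\psi(h)}z\big)=\zeta^{a\psi(h)}g'z.$$
Hence $w=g'(z)/z^a$ lies in $\U(C\T),$ and $g(u)=u^aw^q.$ By Lemma~\ref{root}, $\rho(u)=v^q$ for some $v\in\U(C\T).$

Let $S'$ be a connected factor of the base change of $S$ along $\rho,$ with stabilizer $H'\subseteq H.$ In $S'$ we have $(z/v)^q=1,$ so $z/v$ is a constant. Then $H'$ fixes $z,$ which means that $\psi(H')=0.$ The group $H/(H\cap G_{j+1})$ is abelian and $\psi$ was arbitrary, so $H'\subseteq G_{j+1}.$\cua

\section{Azumaya algebras of degree $p$ and the converse}

We need an algebra which remains non-split over a field that is algebraically closed in a field reached by a polydisc. Put $N=p^2$ and identify $M_p(\Z)$ with $\Z^N.$ Let $\mathcal V$ be the $\Z_p$-algebra classifying the Azumaya algebra structures on the standard free module of rank $N,$ and let $\Lambda$ be the universal algebra over $\mathcal V.$ The ring $\mathcal V$ has finitely many generators $x_1,\dots,x_r$: the structure constants, the coordinates of the identity, and the inverse of the determinant of $\Lambda\ot\Lambda^{op}\to{\rm End}(\Lambda).$ It is smooth, because ${\rm Spec}\,\mathcal V=\GL_N/\PGL_p.$

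Let $X$ be the generic matrix of $\SL_N.$ Transporting the matrix product by $X,$ that is, setting $v*w=X(X^{-1}v\cdot X^{-1}w),$ defines a homomorphism
\begin{equation}\label{orbit}
\mathcal V\to\Z_p[\SL_N].
\end{equation}

Let $\mathcal O$ be the valuation ring of $C,$ and $\kappa$ its residue field. Since $\kappa[\SL_N]$ is a domain, the norm on $C[\SL_N]$ with unit ball $\mathcal O[\SL_N]$ is multiplicative. Let $L$ be the corresponding completion of $C(\SL_N).$ Its residue field is $\kappa(\SL_N).$ The group $\GL_p(\mathcal O)$ acts on $L$ by isometric $C$-automorphisms, through $X\mapsto X\,{\rm Ad}(h),$ where ${\rm Ad}(h)\in\SL_N(\mathcal O)$ is the conjugation by $h.$ Let $F$ be the fixed field. It is closed in $L,$ and it contains $C$ and the image of \eqref{orbit}.

\begin{lema}\label{F}
The field $F$ is algebraically closed in $L,$ and $\Lambda\ot_{\mathcal V}F$ is not split.
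\end{lema}
\p The diagonal matrices of $\GL_p(\mathcal O)$ form a divisible group, so they vanish in every finite quotient. So do the elementary matrices, each of which is the commutator of an elementary matrix and a diagonal one. These two kinds of matrices generate $\GL_p(\mathcal O),$ which therefore has no proper subgroup of finite index. An element of $L$ which is algebraic over $F$ has a finite orbit, and hence lies in $F.$

Suppose that $\Lambda\ot_{\mathcal V}F$ is split. Then there is $v\in F^N$ such that the matrix $Y=X^{-1}v\in M_p(L)$ has rank one. Acting on its entries by $h\in\GL_p(\mathcal O)$ gives $h^{-1}Yh.$ So the image of $Y$ is a point $\ell\in\mathbb P^{p-1}(L)$ which the field automorphism $h$ carries to $h^{-1}\ell.$

Reduce $\ell$ to a point of $\mathbb P^{p-1}(\kappa(\SL_N)).$ The ring $\kappa[\SL_N]$ is factorial and its units are constant. Hence this point is given by a column $f$ of regular functions without a common factor, and
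$$f(X\,{\rm Ad}(h))=\lambda(h)\,h^{-1}f(X),\qquad\lambda(h)\in\kappa^\times,\quad h\in\GL_p(\kappa).$$
Evaluating at a point where $f\ne0,$ we see that $\lambda$ is a regular function on $\GL_p.$ It has no zeros and $\lambda(1)=1,$ so $\lambda=\det^j$ for some $j\in\Z.$ For a scalar matrix $h=t$ the displayed equality gives $\lambda(h)=t.$ Thus $t^{pj}=t$ for all $t\in\kappa^\times,$ which is impossible.\cua

\begin{teo}\label{neg}
Suppose that $\chi$ has no period. For every $c\ge1$ there are a smooth affinoid $k$-algebra $A$ and an Azumaya $A$-algebra of degree $p$ which is not split by any partial Galois extension whose group is nilpotent of class at most $c.$
\end{teo}
\p The valuation ring of $L$ is local, so over it $X$ is a product of elementary matrices:
$$X=e_{i_1j_1}(t_1)\cdots e_{i_Mj_M}(t_M),\qquad t_l\in L,\quad |t_l|\le1.$$
Replacing the $t_l$ by variables $T_l$ gives a homomorphism $\Z_p[\SL_N]\to\Z_p[T].$ Let $f_i(T)$ be the image of $x_i$ under its composite with \eqref{orbit}. Put $e=c(\delta+3),$ and choose $s\ge0$ such that all the polynomials $p^sf_i(p^{-e}T)$ have coefficients in $\Z_p.$

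Let $A$ be the quotient of the Tate algebra $k\langle p^sx_1,\dots,p^sx_r\rangle$ by the defining relations of $\mathcal V.$ It is the algebra of an affinoid domain in the analytification of a smooth $k$-variety, so it is smooth. We claim that $\Lambda_A=\Lambda\ot_{\mathcal V}A$ has the required property. Consider the continuous homomorphisms
$$A\xrightarrow{\ x_i\mapsto f_i(p^{-e}T)\ }k\T\xrightarrow{\ \rho^c\ }C\T\xrightarrow{\ T\mapsto t\ }L.$$
Since $\rho^c(T)=p^eT,$ their composite sends $x_i$ to $f_i(t),$ which is the image of $x_i$ under \eqref{orbit}. By continuity, the composite maps $A$ into $F.$

Suppose that $\Lambda_A$ is split by an extension $R\supseteq A$ as in the statement. By Lemma~\ref{glob} we may assume that $R$ is a Galois extension. By Proposition~\ref{rigid}, $R\ot_AC\T$ is a product of copies of $C\T.$ Hence $A\to L$ extends to a homomorphism $R\to L.$ Its image is algebraic over $F,$ so it lies in $F$ by Lemma~\ref{F}. Then $F$ splits $\Lambda,$ contrary to the same lemma.\cua

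This completes the proof of Theorem~\ref{main}. Its first assertion and the implication (i)$\Rightarrow$(ii) are Theorem~\ref{pos}. The implication (ii)$\Rightarrow$(iii) holds with $c=1,$ because $R$ splits $R\star_\omega G.$ Theorem~\ref{neg} gives (iii)$\Rightarrow$(i), and the last assertion is Proposition~\ref{examples}.

\begin{cor} {\bf Crossed Product Theorem over a perfectoid field.}
Let $A$ be a Banach algebra over a perfectoid field of characteristic $0$ and residue characteristic $p.$ Then the $p$-primary part of $B(A)$ is the union of the groups $\f_4(H^2(G,\U(R))),$ where $R\supseteq A$ runs over the Galois extensions whose group $G$ is an abelian $p$-group. No hypothesis on Picard groups or on roots of unity is needed.\cua
\end{cor}

\begin{cor}\label{fields} {\bf Amitsur's question for henselian fields.}
Let $F$ be a field of characteristic $0$ with a henselian valuation of rank one and residue characteristic $p,$ and let $D$ be a central simple $F$-algebra of $p$-power exponent. Then $D$ has a Galois splitting field whose group is a metabelian $p$-group. If the completion of $F$ contains a perfectoid field, for instance if $F\supseteq\Q(p^{1/p^\infty}),$ then $D$ has an abelian splitting field.
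\end{cor}
\p By Krasner's lemma, $F$ and its completion $\widehat F$ have the same absolute Galois group, and hence the same Brauer group. Apply Theorem~\ref{main} with $k=A=\widehat F,$ and take a field factor of $R.$ Its Galois group is a subgroup of $G.$\cua

\begin{remark}
The proof of Theorem~\ref{neg} uses that a Galois extension of $A$ is unramified over a whole large polydisc. Extensions of a field of fractions may ramify there, so the theorem gives no counterexample to Amitsur's question for fields. We do not know whether every algebra of $p$-power exponent over a complete discretely valued field of mixed characteristic $(0,p)$ has an abelian splitting field.
\end{remark}

\end{document}
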